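\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{dsfont}
\usepackage[bottom=3cm, top=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathds{1}_\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the relative heat content asymptotics\\ for sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relative heat content of a domain $\Omega$ in a sub-Riemannian manifold is the integral over $\Omega$ of the heat flow of its indicator function. Agrachev, Rizzi and Rossi determined its small-time expansion up to order four in $\sqrt t$, for non-characteristic domains. We give an elementary proof of their theorem. We write down an approximate solution of the heat equation in terms of the signed distance from the boundary, and we compute its flux. No information on the heat kernel is needed: the error is controlled by the $L^2$-contractivity of the semi-group. The same computation gives the expansion to all orders, and shows that only odd powers of $\sqrt t$ follow the constant term. It applies to relatively compact non-characteristic domains of an arbitrary, possibly rank-varying, sub-Riemannian manifold.
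\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the rate at which heat leaves a domain of a sub-Riemannian manifold $M$. Fix a smooth measure $\omega$ on $M$, with associated sub-Laplacian $\Delta$, and a relatively compact open set $\Omega\subset M$ with smooth boundary. If the initial temperature is $1$ on $\Omega$ and $0$ elsewhere, then the temperature at time $t>0$ and the \emph{relative heat content} of $\Omega$ are
\[
u(t,\cdot)=e^{t\Delta}\one,\qquad H_\Omega(t)=\int_\Omega u(t,x)\,d\omega(x).
\]
No condition is imposed on $\bd$.

In $\R^n$, the link between $H_\Omega$ and the perimeter of $\Omega$ originates with De Giorgi \cite{DG}, and was developed in \cite{Led,MPPP}. The coefficient of $t^{3/2}$, which involves the principal curvatures of $\bd$, was found in \cite{AMM}. On Riemannian manifolds, van den Berg and Gilkey \cite{vdBG} obtained a complete expansion by pseudo-differential methods, and Schilling \cite{Sch} gave a shorter proof based on the wave equation. The sub-Riemannian case is due to Agrachev, Rizzi and Rossi \cite{ARR}; see \cite{GLPS} for recent results on fractional sub-Laplacians in Carnot groups.

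Our purpose is to give a simple proof of the main result of \cite{ARR}. Let $\delta$ be the signed distance from $\bd$, positive in $\Omega$. If $\bd$ has no characteristic points, then $\delta$ is smooth on a tubular neighborhood $U$ of $\bd$. As in \cite{ARR}, we set
\begin{equation}\label{eq:N}
Nb=2g(\nabla b,\nabla\delta)+b\,\Delta\delta,\qquad b\in C^\infty(U),
\end{equation}
and we write $\sigma$ for the sub-Riemannian perimeter measure on $\bd$.

\begin{thm}\label{t:main}
Let $\omega$ be a smooth measure on a sub-Riemannian manifold $M$, and let $\Omega\subset M$ be a relatively compact open set with smooth non-characteristic boundary. Then, as $t\to0$,
\[
H_\Omega(t)=\omega(\Omega)-\frac{\sigma(\bd)}{\sqrt\pi}\,t^{1/2}-\frac{1}{12\sqrt\pi}\int_{\bd}\left(N(\Delta\delta)-2(\Delta\delta)^2\right)d\sigma\;t^{3/2}+O(t^{5/2}).
\]
\end{thm}

\begin{rmk}
For compact $M$, and with remainder $o(t^2)$, this is \cite[Thm.\ 1.1]{ARR}. In \cite[Sec.\ 7]{ARR} it is extended to bounded domains of complete manifolds satisfying global doubling and Poincar\'e inequalities. Bounded subsets of a complete manifold are relatively compact, so Theorem \ref{t:main} contains both results.
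\end{rmk}

It costs nothing more to treat all orders at once. Define $b_j\in C^\infty(U)$ by
\begin{equation}\label{eq:rec}
b_0=\delta,\qquad j\,b_j+\frac{\delta}{2}\,Nb_j=\Delta b_{j-1},\qquad j\geq1.
\end{equation}
These are linear ordinary differential equations along the flow lines of $\nabla\delta$. Each has exactly one smooth solution, see Lemma \ref{l:transport}.

\begin{thm}\label{t:all}
Under the assumptions of Theorem \ref{t:main}, for every integer $m\geq1$, as $t\to0$,
\[
H_\Omega(t)=\omega(\Omega)-\frac1{\sqrt\pi}\sum_{j=0}^{m-1}\frac{t^{j+1/2}}{2j+1}\int_{\bd}g(\nabla b_j,\nabla\delta)\,d\sigma+O(t^{m+1/2}).
\]
\end{thm}

The same functions describe the temperature at the boundary.

\begin{thm}\label{t:temp}
Under the assumptions of Theorem \ref{t:main}, for every integer $m\geq1$, as $t\to0$,
\[
u(t,y)=\frac12+\frac1{2\sqrt\pi}\sum_{j=1}^m b_j(y)\,t^{j-1/2}+O(t^{m+1/2}),
\]
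uniformly in $y\in\bd$. The first coefficient is $b_1(y)=\Delta\delta(y)$.
\end{thm}

\begin{rmk}
It is suggested in \cite[Rmk.\ 1.5]{ARR} that microlocal methods should give the existence of a complete expansion of $H_\Omega$, though not a formula for its coefficients. The limit $u(t,y)\to1/2$ is proved in \cite[Thm.\ 1.3]{ARR}, where the higher-order terms are left open. The term of order $\sqrt t$ was obtained in \cite{CCS} for a class of domains in Carnot groups.
\end{rmk}

\subsection{Strategy of the proof of Theorem \ref{t:main}}

\paragraph{An approximate solution.}
For the half-line $(0,\infty)\subset\R$, the temperature is the primitive $E$ of the Gaussian $k$:
\begin{equation}\label{eq:kE}
k(t,r)=\frac{e^{-r^2/4t}}{\sqrt{4\pi t}},\qquad E(t,r)=\int_{-\infty}^rk(t,s)\,ds.
\end{equation}
In general, we approximate $u$ near $\bd$ by
\begin{equation}\label{eq:w}
w=E(t,\delta)+k(t,\delta)\sum_{j=1}^mt^jb_j.
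\end{equation}
The recursion \eqref{eq:rec} is chosen so that $(\partial_t-\Delta)w$ is a telescopic sum, of size $O(t^{m-1/2})$. Since $e^{t\Delta}$ is a contraction, a cut-off version of $w$ differs from $u$ by $O(t^{m+1/2})$ in $L^2$.

\paragraph{The flux.}
By the divergence theorem, the heat content of the approximate solution is determined, up to the same error, by the normal derivative of $w$ on $\bd$. This is read off from \eqref{eq:w}, because $\partial_rk(t,0)=0$. Theorem \ref{t:main} is the case $m=2$, and its last coefficient comes from differentiating the equation for $b_1$ once.

\paragraph{Comparison with earlier proofs.}
The proof in \cite{ARR} follows the method of \cite{Savo,RR}, which reduces the problem to a heat equation on a half-line. The boundary datum of that equation involves the unknown function $u|_{\bd}$. Its leading term is found from the nilpotent approximation, the heat kernel expansion of \cite{CHT} and the Gaussian bounds of \cite{JS}. Iterated Duhamel formulas for $\Omega$ and for its complement are then combined to reach order four. None of these steps is needed here.

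The closest argument to ours is the Riemannian one of \cite{Sch}, which also uses the signed distance, transport equations and the divergence theorem. It expresses the heat flow through the wave group and follows two wave fronts, with time-dependent amplitudes. It then needs finite propagation speed, a regularity theorem for the remainder of the progressing wave expansion, and a separate induction for the even coefficients. Working directly with \eqref{eq:w} leaves a single time-independent recursion, and the vanishing of the even coefficients is visible at once.

The ingredients of \eqref{eq:w} are classical. The recursion \eqref{eq:rec} and its solution are those of Minakshisundaram and Pleijel \cite{MP}, with a hypersurface in place of a point. An error function plus a Gaussian times a power series is a familiar form in uniform asymptotics, see \cite{Ble,LR}. Our contribution is to observe that they apply directly to $e^{t\Delta}\one$, and that the identity $\|\nabla\delta\|=1$ makes ellipticity unnecessary.

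\subsection{Characteristic points}
The non-characteristic assumption is used only to obtain the tubular neighborhood of Proposition \ref{p:tube}. As in \cite{ARR}, domains with characteristic points are not covered.

\section{Preliminaries}

This section fixes notation and records two standard facts, with proofs. A general reference is \cite{ABB}.

\subsection{Sub-Riemannian geometry}

Let $M$ be a connected smooth manifold, and let $X_1,\dots,X_\ell$ be smooth vector fields satisfying the H\"ormander condition. Their span $\D_x\subseteq T_xM$, whose dimension may depend on $x$, carries the scalar product $g$ with $\|\xi\|^2=\min\{\sum_i c_i^2\mid \xi=\sum_ic_iX_i(x)\}$. Curves tangent to $\D$ are called horizontal, and the infimum of their lengths defines the distance $d_{\mathrm{SR}}$. Given a smooth positive density $\omega$, the horizontal gradient and the sub-Laplacian are
\[
\nabla f=\sum_{i=1}^\ell X_i(f)X_i,\qquad \Delta f=\mathrm{div}_\omega(\nabla f).
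\]
One has $g(\nabla f,\xi)=df(\xi)$ for $\xi\in\D$. Moreover, for smooth $f,b$ and $F\in C^\infty(\R)$,
\begin{equation}\label{eq:rules}
\begin{aligned}
\Delta(fb)&=b\,\Delta f+2g(\nabla f,\nabla b)+f\Delta b,\\
\Delta(F\circ f)&=F''(f)\|\nabla f\|^2+F'(f)\Delta f.
\end{aligned}
\end{equation}

From now on, $\Omega$ is as in Theorem \ref{t:main}. That is, it is the interior of a compact full-dimensional submanifold with smooth boundary, and $\D_y\not\subseteq T_y\bd$ for all $y\in\bd$. We assume $\bd\neq\emptyset$, since otherwise $u=\one$. The signed distance $\delta$ equals $d_{\mathrm{SR}}(\cdot,\bd)$ on $\Omega$ and $-d_{\mathrm{SR}}(\cdot,\bd)$ elsewhere.

\begin{prop}[Tubular neighborhood]\label{p:tube}
There is $r_0>0$ such that, on $U=\{|\delta|<r_0\}$, the function $\delta$ is smooth and $\|\nabla\delta\|=1$. Moreover, there is a diffeomorphism $G\colon(-r_0,r_0)\times\bd\to U$ with $G(0,y)=y$, $\delta(G(r,y))=r$ and $G_*\partial_r=\nabla\delta$.
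\end{prop}

This is known, cf.\ \cite[Prop.\ 3.1]{FPR}; a proof is included in Appendix \ref{a:tube}. We use $(r,y)$ as coordinates on $U$, so that $\delta=r$ and $\partial_rf=g(\nabla f,\nabla\delta)$. The perimeter measure $\sigma$ has density $|i_{\nabla\delta}\omega|$ on $\bd$, and the divergence theorem reads
\begin{equation}\label{eq:div}
\int_\Omega\Delta f\,d\omega=-\int_{\bd}\partial_rf\,d\sigma,\qquad f\in C^\infty(M).
\end{equation}

\subsection{The heat semi-group}

The operator $\Delta$ on $C_c^\infty(M)$ is symmetric and non-positive in $L^2=L^2(M,\omega)$. Its Friedrichs extension, which is its only self-adjoint extension when $M$ is complete \cite{Str}, generates a strongly continuous semi-group $e^{t\Delta}$ of contractions of $L^2$. Theorems \ref{t:main} and \ref{t:all} require nothing else.

For the pointwise Theorem \ref{t:temp} only, we use two more properties. The function $u$ is smooth for $t>0$, by \cite{Hor}. Also, $\|e^{t\Delta}f\|_{L^\infty}\leq\|f\|_{L^\infty}$ for $f\in L^2\cap L^\infty$, since the form $\int\|\nabla f\|^2d\omega$ is Markovian \cite[Thms.\ 1.4.1 and 3.1.1]{FOT}.

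\begin{lem}[Duhamel's inequality]\label{l:duhamel}
Let $v\in C^\infty((0,\infty)\times M)$. Assume that the functions $v(t)=v(t,\cdot)$ are supported in a fixed compact set, and that $v(t)\to\one$ in $L^2$ as $t\to0$. Set $f=(\partial_t-\Delta)v$. Then, for $p\in\{2,\infty\}$ and $t>0$,
\[
\|v(t)-u(t)\|_{L^p}\leq\int_0^t\|f(s)\|_{L^p}\,ds.
\]
\end{lem}

\begin{proof}
Since $v(s)\in C_c^\infty(M)$, the $L^2$-valued curve $s\mapsto e^{(t-s)\Delta}v(s)$ has derivative $e^{(t-s)\Delta}f(s)$. Hence, for $0<\eps<t$,
\[
v(t)-e^{(t-\eps)\Delta}v(\eps)=\int_\eps^te^{(t-s)\Delta}f(s)\,ds.
\]
The right-hand side has $L^p$-norm at most $\int_0^t\|f(s)\|_{L^p}ds$. As $\eps\to0$, the left-hand side tends to $v(t)-u(t)$ in $L^2$, and the bound passes to the limit.
\end{proof}

\section{Small-time asymptotics of \texorpdfstring{$u(t,x)$}{u(t,x)} near the boundary}

We first solve the recursion \eqref{eq:rec}.

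\begin{lem}\label{l:transport}
For every integer $j\geq1$ and every $a\in C^\infty(U)$, there is a unique $b\in C^\infty(U)$ such that $jb+\frac\delta2Nb=a$.
\end{lem}

\begin{proof}
Set $\Theta(r,y)=\exp\left(\frac12\int_0^r(\Delta\delta)(s,y)\,ds\right)$, so that $\frac12Nb=\Theta^{-1}\partial_r(\Theta b)$. After multiplication by $r^{j-1}\Theta$, the equation becomes $\partial_r(r^j\Theta b)=r^{j-1}\Theta a$. Integrating from $r=0$, we see that its only smooth solution is
\[
b(r,y)=\frac1{\Theta(r,y)}\int_0^1s^{j-1}(\Theta a)(sr,y)\,ds.\qedhere
\]
\end{proof}

Fix $m\geq1$, and a cutoff $\phi\in C_c^\infty(U)$ equal to $1$ near $\bd$. With $w$ as in \eqref{eq:w}, define
\[
v=\phi\,w+(1-\phi)\one.
\]
This function is smooth on $(0,\infty)\times M$, it coincides with $w$ near $\bd$, and $v(t)$ is supported in the compact set $\overline\Omega\cup\operatorname{supp}\phi$.

\begin{prop}\label{p:approx}
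As $t\to0$, we have $v(t)\to\one$ in $L^2$ and, for $p\in\{2,\infty\}$,
\begin{equation}\label{eq:approx}
\|(\partial_t-\Delta)v(t)\|_{L^p}=O(t^{m-1/2}),\qquad\|v(t)-u(t)\|_{L^p}=O(t^{m+1/2}).
\end{equation}
\end{prop}

\begin{proof}
Let $F(t,r)$ solve $\partial_tF=\partial_r^2F$, and let $b\in C^\infty(U)$. Since $\|\nabla\delta\|=1$, the rules \eqref{eq:rules} give
\[
(\partial_t-\Delta)\big(F(t,\delta)\,b\big)=-\partial_rF(t,\delta)\,Nb-F(t,\delta)\,\Delta b.
\]
We apply this to $E$ and $k$, which satisfy $\partial_rE=k$ and $\partial_rk=-\frac r{2t}k$. Omitting the argument $(t,\delta)$ and using \eqref{eq:rec}, we find
\begin{align*}
(\partial_t-\Delta)E&=-k\,\Delta\delta=-k\,\Delta b_0,\\
(\partial_t-\Delta)(t^jk\,b_j)&=t^{j-1}k\Big(jb_j+\frac\delta2Nb_j\Big)-t^jk\,\Delta b_j=t^{j-1}k\,\Delta b_{j-1}-t^jk\,\Delta b_j.
\end{align*}
The sum telescopes to $(\partial_t-\Delta)w=-t^mk\,\Delta b_m$. Now $\phi=1$ near $\bd$, and $\one$ is locally constant off $\bd$. Therefore
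\[
(\partial_t-\Delta)v=-\phi\,t^mk\,\Delta b_m-2g(\nabla\phi,\nabla w)-(w-\one)\Delta\phi.
\]
The first term is uniformly $O(t^{m-1/2})$, because $k\leq t^{-1/2}$. The other two are supported in a fixed compact subset of $U\setminus\bd$. There $|\delta|$ is bounded below, so $k$ and $E-\one$ are uniformly $O(e^{-c/t})$ for some $c>0$, and the same holds for $w-\one$ and $\nabla w$. All three terms vanish outside $\operatorname{supp}\phi$, and the first estimate in \eqref{eq:approx} follows.

Finally, $0\leq E\leq1$ and $t^jk\leq t^{j-1/2}$. Thus $v$ is bounded for $t\leq1$, and it tends to $\one$ at every point off $\bd$. By dominated convergence, $v(t)\to\one$ in $L^2$. The second estimate in \eqref{eq:approx} now follows from Lemma \ref{l:duhamel}.
\end{proof}

At $r=0$ we have $E=1/2$, $k=\partial_rE=(4\pi t)^{-1/2}$ and $\partial_rk=0$, while $b_0=0$ and $\partial_rb_0=1$. Consequently,
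\begin{equation}\label{eq:trace}
v=\frac12+\frac1{\sqrt{4\pi t}}\sum_{j=0}^mt^jb_j,\qquad\partial_rv=\frac1{\sqrt{4\pi t}}\sum_{j=0}^mt^j\partial_rb_j\qquad\text{on }\bd.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:temp}]
Since $u(t)$ and $v(t)$ are continuous, the $L^\infty$-bound on $v-u$ in \eqref{eq:approx} holds at every point. The expansion is then the first identity in \eqref{eq:trace}. Evaluating \eqref{eq:rec} on $\bd$ gives $b_1=\Delta\delta$ there.
\end{proof}

\section{Asymptotic expansion of \texorpdfstring{$H_\Omega(t)$}{H(t)}}

\subsection{Asymptotics at every order}

\begin{proof}[Proof of Theorem \ref{t:all}]
We use \eqref{eq:approx} with $p=2$, recalling that $\omega(\Omega)<\infty$. Its first estimate, together with \eqref{eq:div} and \eqref{eq:trace}, gives
\begin{align*}
\frac d{dt}\int_\Omega v\,d\omega&=\int_\Omega\Delta v\,d\omega+O(t^{m-1/2})\\
&=-\frac1{2\sqrt\pi}\sum_{j=0}^{m-1}t^{j-1/2}\int_{\bd}\partial_rb_j\,d\sigma+O(t^{m-1/2}).
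\end{align*}
Since $\int_\Omega v\,d\omega\to\omega(\Omega)$ as $t\to0$, integration in time yields
\[
\int_\Omega v(t)\,d\omega=\omega(\Omega)-\frac1{\sqrt\pi}\sum_{j=0}^{m-1}\frac{t^{j+1/2}}{2j+1}\int_{\bd}\partial_rb_j\,d\sigma+O(t^{m+1/2}).
\]
By the second estimate in \eqref{eq:approx}, the left-hand side is $H_\Omega(t)+O(t^{m+1/2})$.
\end{proof}

\subsection{Fourth-order asymptotics}

\begin{proof}[Proof of Theorem \ref{t:main}]
As $\partial_rb_0=1$, Theorem \ref{t:all} with $m=2$ reads
\[
H_\Omega(t)=\omega(\Omega)-\frac{\sigma(\bd)}{\sqrt\pi}\,t^{1/2}-\frac1{3\sqrt\pi}\int_{\bd}\partial_rb_1\,d\sigma\;t^{3/2}+O(t^{5/2}).
\]
The equation for $b_1$ is
\[
b_1+r\Big(\partial_rb_1+\frac12b_1\Delta\delta\Big)=\Delta\delta.
\]
Evaluating it and its $r$-derivative at $r=0$, we get $b_1=\Delta\delta$ and $2\partial_rb_1+\frac12b_1\Delta\delta=\partial_r\Delta\delta$. Hence, on $\bd$,
\[
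4\,\partial_rb_1=2\,\partial_r\Delta\delta-(\Delta\delta)^2=N(\Delta\delta)-2(\Delta\delta)^2.\qedhere
\]
\end{proof}

\begin{rmk}
For the unit ball of $\R^3$ we have $\delta=1-|x|$. The function $\Delta\delta=-2/|x|$ is annihilated by both $N$ and $\Delta$, so $b_1=-2/|x|$ and $b_j=0$ for $j\geq2$. Theorem \ref{t:all} gives
\[
H_\Omega(t)=\frac{4\pi}3-4\sqrt\pi\,t^{1/2}+\frac{8\sqrt\pi}3\,t^{3/2}+O(t^m)\qquad\text{for every }m.
\]
As a check, one gets the same result by integrating the Euclidean heat kernel against the volume of $\Omega\cap(\Omega+z)$, which is $\frac{4\pi}3-\pi|z|+\frac\pi{12}|z|^3$ for $|z|\leq2$.
\end{rmk}

\appendix

\section{The tubular neighborhood}\label{a:tube}

For completeness we prove Proposition \ref{p:tube}. The argument is the classical method of characteristics for the eikonal equation.

\begin{proof}[Proof of Proposition \ref{p:tube}]
Let $h(\lambda)=\frac12\sum_i\langle\lambda,X_i\rangle^2$ on $T^*M$, and let $\vec h$ be its Hamiltonian vector field. Since $y\in\bd$ is not characteristic, there is a unique $\lambda_y\in T_y^*M$ which vanishes on $T_y\bd$, is positive on inward vectors, and satisfies $2h(\lambda_y)=1$. It depends smoothly on $y$. By compactness of $\bd$, the map $\Lambda(r,y)=e^{r\vec h}(\lambda_y)$ is defined for small $|r|$ and all $y$. Let $G(r,y)\in M$ be its base point. As $h$ is conserved by the flow,
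\begin{equation}\label{eq:ham}
\partial_rG=\sum_i\langle\Lambda,X_i\rangle X_i,\qquad\langle\Lambda,\partial_rG\rangle=2h(\Lambda)=1.
\end{equation}
In particular, $\partial_rG(0,y)$ is transverse to $\bd$ and points inward. Hence, for small $r_0$, the map $G$ is a diffeomorphism from $(-r_0,r_0)\times\bd$ onto an open set $W$, and $G(r,y)\in\Omega$ exactly when $r>0$. Define $\rho\in C^\infty(W)$ by $\rho(G(r,y))=r$.

Let $\theta$ be the tautological one-form on $T^*M$. We have $\theta(\vec h)=2h$ and $i_{\vec h}\,d\theta=-dh$, so Cartan's formula gives $\mathcal L_{\vec h}\theta=dh$. Therefore $\mathcal L_{\partial_r}(\Lambda^*\theta)=d(h\circ\Lambda)=0$. By \eqref{eq:ham} and the choice of $\lambda_y$, the identity $\Lambda^*\theta=dr$ holds at $r=0$, hence everywhere. This says that the differential of $\rho$ at $G(r,y)$ is $\Lambda(r,y)$. Then \eqref{eq:ham} becomes
\[
G_*\partial_r=\nabla\rho,\qquad\|\nabla\rho\|=1.
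\]

It remains to show that $W=U$ and $\rho=\delta$. The curves $r\mapsto G(r,y)$ are horizontal with unit speed, so $|\delta|\leq|\rho|$ on $W$, and $W\subseteq U$. Conversely, let $\gamma$ be a horizontal curve of length $L<r_0$ starting on $\bd$. As long as it stays in $W$, we have $|\rho\circ\gamma|\leq L$, because $\|\nabla\rho\|=1$. Since $\{|\rho|\leq L\}$ is a compact subset of $W$, the curve never leaves $W$. Thus $U\subseteq W$ and $|\rho|\leq|\delta|$ on $U$. As $\rho$ and $\delta$ have the same sign, they coincide.
\end{proof}

\end{document}
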